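\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Blaschke--Santal\'o inequality for many functions\\ with log-concave weights and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp Blaschke--Santal\'o inequality for $k$ functions with a common barycenter, and we find its equality cases for $k>2$. It implies that the inequality conjectured by Kolesnikov and Werner holds with any even log-concave measure in place of Lebesgue measure. For sets and for log-concave profiles, neither the functions nor the measure have to be symmetric. We also show, for every $k$, that a condition on barycenters alone does not suffice for arbitrary profiles. The main tool is a symmetrization in pseudo-Euclidean space, built from optimal transportation with a logarithmic cost.
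\end{abstract}

\section{Introduction}

If a convex body $K\subset\R^n$ has its barycenter at the origin, then by the Blaschke--Santal\'o inequality
$$
\vol_n(K)\vol_n(K^\circ)\le \vol_n(B_2^n)^2 .
$$
Here $K^\circ$ is the polar body and $B_2^n$ is the Euclidean unit ball. Versions for two functions are due to Ball \cite{Ball}, Artstein-Avidan, Klartag and Milman \cite{AKM}, Fradelizi and Meyer \cite{FM}, and Lehec \cite{Lehec}.

Kolesnikov and Werner \cite{KW} proposed a version for $k\ge2$ functions. Let $\rho\colon\R\to[0,\infty)$ be non-increasing, and let $f_i\colon\R^n\to[0,\infty)$ satisfy
\begin{equation}\label{hypKW}
\prod_{i=1}^k f_i(x_i)\le\rho\Bigl(\sum_{i<j}\langle x_i,x_j\rangle\Bigr)\qquad\text{for all }x_1,\dots,x_k\in\R^n .
\end{equation}
They conjectured that
\begin{equation}\label{conKW}
\prod_{i=1}^k\int f_i\,d\mu\le\left(\int\rho^{\frac1k}\Bigl(\frac{k(k-1)}2|u|^2\Bigr)\,d\mu(u)\right)^k
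\end{equation}
when the $f_i$ are even and $\mu$ is Lebesgue measure. Their main theorem proves this for unconditional $f_i$.

Kalantzopoulos and Saroglou \cite{KS} showed that it is enough for $k-2$ of the even functions to be unconditional, and they reduced the conjecture to an inequality for sets. Nakamura and Tsuji \cite{NT} settled the case of exponential $\rho$. In that case Courtade and Wang \cite{CW} replaced evenness by a centering condition. The conjecture itself, with equality cases, was recently proved by Chen, Li, Xi and Xu \cite{CLXX}. Their argument uses maximal spacelike submanifolds and central symmetry.

Other measures $\mu$ have been studied for $k=2$. Cordero-Erausquin \cite{CE} asked whether $\mu(K)\mu(K^\circ)\le\mu(B_2^n)^2$ for symmetric $K$ and even log-concave $\mu$. Klartag \cite{Klartag} proved the functional analogue with exponential $\rho$. Very recently Rotem \cite{Rotem} answered the question affirmatively, by means of a hyperbolic contraction theorem. He also treated the profiles $\rho(t)=(1-t)_+^p$, again for two even functions.

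These results leave two questions. Does (\ref{conKW}) hold for log-concave measures when $k>2$? Can symmetry be removed when $\rho$ is not exponential, in particular for sets? We answer both by a single inequality.

\subsection{The main results}

All sets and functions are Borel. When we speak of the barycenter of a function or a measure, we assume that its mass is positive and finite and that its first moment is finite. A log-concave measure is a measure with a log-concave density; it need not be finite. The $\mu$-barycenter of a set is the barycenter of the restriction of $\mu$ to that set.

We call $H\colon\R^n\times\R\to[0,\infty)$ \emph{admissible} if $H^{-1/(n+1)}$, with values in $(0,\infty]$, is convex and lower semicontinuous. Every upper semicontinuous log-concave function is admissible. In Sections \ref{sec:functions} and \ref{sec:equality} we prove the following theorem, also with unequal weights.

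\medskip\noindent
{\bf Theorems \ref{main} and \ref{equality}.}
{\em Let $H$ be admissible. Let $f_1,\dots,f_k\colon\R^n\to[0,\infty)$ have the same barycenter and satisfy
$$
\prod_{i=1}^k f_i(x_i)^{\frac1k}\le H\Bigl(\frac1k\sum_{i=1}^k x_i,\ \frac{2}{k(k-1)}\sum_{i<j}\langle x_i,x_j\rangle\Bigr)\qquad\text{for all }x_1,\dots,x_k .
$$
Then
$$
\prod_{i=1}^k\int f_i\,dx\le\Bigl(\int_{\R^n}H(u,|u|^2)\,du\Bigr)^k .
$$
For $k>2$, the two sides are equal exactly when $f_i(u)=\alpha_iH(u,|u|^2)$ a.e., with $\prod\alpha_i=1$.}

\medskip
A weight is absorbed into the first variable of $H$. In Section \ref{sec:sets} this gives the next two results.

\medskip\noindent
{\bf Theorem \ref{sets}.}
{\em Let $\mu$ be log-concave. If the sets $K_1,\dots,K_k$ have the same $\mu$-barycenter and $\sum_{i<j}\langle x_i,x_j\rangle\le\binom k2$ for all $x_i\in K_i$, then
$$
\prod_{i=1}^k\mu(K_i)\le\mu(B_2^n)^k .
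$$}

\noindent
{\bf Theorem \ref{profiles}.}
{\em Let $\mu$ be log-concave and $\rho$ non-increasing. For $\mu$-integrable $f_i$, condition (\ref{hypKW}) implies (\ref{conKW}) in each of the following cases.
\begin{enumerate}
\item[(a)] The measure $\mu$ and the functions $f_i$ are even.
\item[(b)] The sets $\{f_i>t\}$, $t>0$, of positive measure all have the same $\mu$-barycenter.
\item[(c)] The function $\rho$ is log-concave, and the measures $f_i\cdot\mu$ have the same barycenter.
\item[(d)] The measure $\mu$ is Lebesgue measure, and $f_1,\dots,f_{k-1}$ are even.
\item[(e)] The measure $\mu$ is Lebesgue measure, $\rho^{-1/(k(n+1))}$ is convex, and the barycenters $c_i$ of the $f_i$ satisfy $\sum_{i<j}\langle c_i,c_j\rangle\ge0$.
\end{enumerate}}

Case (a) contains the unconditional inequality of \cite{KW}, the inequality of \cite{CLXX} and the weighted inequalities of \cite{Klartag,Rotem}. The condition on barycenters in (e) holds if $k-1$ of them vanish. As far as we know, Theorem \ref{main}, case (c) and Theorem \ref{sets} for non-symmetric data are new even for $k=2$. For Lebesgue measure, Theorem \ref{radii} strengthens the inequality for sets to a sharp bound in terms of the individual volumes.

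One might hope that (c) holds for every non-increasing $\rho$. In Section \ref{sec:example} we disprove this for every $k$, already for Lebesgue measure on the line.

The proof has two parts. In Section \ref{sec:facts} we regard the optimal multimarginal plan as a measure on a spacelike set in a pseudo-Euclidean space. This part follows \cite{CLXX}; for two marginals the point of view goes back to \cite{KMW}. The new part is Section \ref{sec:symm}, where we flatten a spacelike set by removing the negative directions one at a time. We do not use any form of the Blaschke--Santal\'o inequality.

\section{Spacelike sets and facts about optimal plans}\label{sec:facts}

Let $\R^{n,m}$ be the space of points $X=(x,y)\in\R^n\times\R^m$ with the quadratic form $q(X)=|x|^2-|y|^2$. We write $q(X,Y)$ for the bilinear form and use upper indices for coordinates. A closed set $S$ is \emph{spacelike} if $q(X-Y)\ge0$ for all $X,Y\in S$. Such a set is the graph of a $1$-Lipschitz map over a closed subset of $\R^n$. It is \emph{uniformly spacelike} if $q(X-Y)\ge\gamma|X-Y|^2$ on $S$ for some $\gamma>0$.

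Consider a Lipschitz map on a closed set $\Omega\subset\R^n$. We call $u\in\Omega$ \emph{regular} if it is a density point of $\Omega$ and the map is differentiable at $u$ relative to $\Omega$. Almost every point of $\Omega$ is regular. At such a point, for every $v\in\R^n$ there are points $u_\tau=u+\tau v+o(\tau)$ in $\Omega$ as $\tau\to0$.

If $X\colon\Omega\to S$ is Lipschitz and $S$ is spacelike, the form $g_X(v)=q(DX\,v)$ is nonnegative at regular points. Put $J_X=\sqrt{\det g_X}$. We define $\vol_q$ on $S$ as the image of $J_\Gamma\,dx$ under the graph parametrization $\Gamma$. For compact $A\subset\Omega$ and $\phi\ge0$,
\begin{equation}\label{area}
\int_{X(A)}\phi\,d\vol_q\le\int_A\phi(X)J_X\,du,\qquad\text{with equality if $X$ is injective.}
\end{equation}
Indeed, write $X=\Gamma\circ T$. Then $J_X=(J_\Gamma\circ T)|\det DT|$ a.e.: both sides vanish where $\det DT=0$, and the chain rule applies at almost every other point. So (\ref{area}) is the area formula \cite{EG} for $T$. In particular, $\vol_q$ does not depend on the choice of $q$-orthonormal coordinates.

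For a finite measure $\eta$ on $\Omega$ we have $\eta(A)\le (X_\#\eta)(X(A))$. Hence
\begin{equation}\label{density}
X_\#\eta\le p\cdot\vol_q\quad\Longrightarrow\quad \eta=w\,du\ \text{ with }\ w\le p(X)J_X\ \text{ a.e.}
\end{equation}
With $m=0$ this applies to maps into $\R^n$.

A set of pairs $(U,V)$ is \emph{cyclically monotone} for a cost $C$ if
$$
\sum_{j=1}^N C(U_j,V_j)\le\sum_{j=1}^N C(U_j,V_{j+1}),\qquad V_{N+1}=V_1,
$$
for any finitely many of its elements. Adding functions of one variable to $C$ does not affect this property. If $C$ is continuous and bounded below and the minimal transportation cost is finite, then the support of an optimal plan is cyclically monotone \cite[Theorem 5.10]{Villani}. We need three elementary lemmas. The first is an infinitesimal form of Rockafellar's theorem.

\begin{lemma}\label{cyclic}
Let $U,V$ be Lipschitz maps on $\Omega$, and let $C$ be smooth near $U(\Omega)\times V(\Omega)$. If the set of pairs $(U(u),V(u))$ is cyclically monotone for $C$, then at every regular point the bilinear form $\beta(v,v')=-\partial_U\partial_VC\,(DU\,v,DV\,v')$ is symmetric and nonnegative.
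\end{lemma}

\begin{proof}
Let $U_0,V_0$ be the values at a regular point $u$. Up to functions of one variable,
$$
C(U,V)=\partial_U\partial_VC\,(U-U_0,V-V_0)+o(|U-U_0|^2+|V-V_0|^2).
$$
Cyclic monotonicity at points $u+\tau v_j+o(\tau)$ therefore gives $\sum_j\beta(v_j,v_j-v_{j+1})\ge0$ for every cycle $v_1,\dots,v_N$. For $N=2$ this says that $\beta\ge0$. Polygons inscribed in the curve $v\cos t+v'\sin t$ give $\beta(v',v)-\beta(v,v')\ge0$ in the limit. Now exchange $v$ and $v'$.
\end{proof}

\begin{lemma}\label{reverse}
Let $A,B\colon\R^n\to\R^{n,m}$ be linear, with adjoints $A^*,B^*$ relative to $q$. If $A^*A\ge0$ and $B^*B\ge0$, then $\det(A^*B)^2\ge\det(A^*A)\det(B^*B)$.
\end{lemma}

\begin{proof}
We may assume $A^*A>0$. Then $q$ is negative definite on the orthogonal complement of the range of $A$. Projecting onto this range gives $0\le B^*B\le B^*A(A^*A)^{-1}A^*B$. Take determinants.
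\end{proof}

\begin{lemma}\label{truncate}
Let $\nu$ be a finite measure on $\R^N$, and let $y$ be an integrable vector function with $\int y\,d\nu=0$. There are compactly supported functions $0\le\zeta_j\le1$ such that $\zeta_j\to1$ pointwise and $\int y\zeta_j\,d\nu=0$.
\end{lemma}

\begin{proof}
The vectors $\int y\psi\,d\nu$, with $\psi$ bounded and compactly supported, form a linear space. Fix finitely many $\psi$ that give a basis. The vectors $\int_{|X|\le j}y\,d\nu$ lie in this space and tend to zero. So they equal $\int y\psi_j\,d\nu$, with $\psi_j$ in the span of the fixed functions and $\|\psi_j\|_\infty\to0$. For large $j$ take $\zeta_j=(\one_{\{|X|\le j\}}-\psi_j)/(1+\|\psi_j\|_\infty)$.
\end{proof}

Now fix $\lambda_1,\dots,\lambda_k>0$ with $\sum_{i\ne j}\lambda_i\lambda_j=1$. For $X=(x_1,\dots,x_k)\in(\R^n)^k$ put
\begin{equation}\label{weights}
q(X)=\sum_{i\ne j}\lambda_i\lambda_j\langle x_i,x_j\rangle,\qquad
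\theta_i=\lambda_i\sum_{j\ne i}\lambda_j,\qquad \bar x=\sum_{i=1}^k\theta_ix_i .
\end{equation}
Then $\sum\theta_i=1$. Equal $\lambda_i$ give $\theta_i=\frac1k$ and $q=\binom k2^{-1}\sum_{i<j}\langle x_i,x_j\rangle$.

The form $q=|\sum\lambda_ix_i|^2-\sum\lambda_i^2|x_i|^2$ equals $|u|^2$ at $(u,\dots,u)$, and it is negative definite on $\{\sum\lambda_ix_i=0\}$. Also $q(X,(u,\dots,u))=\langle\bar x,u\rangle$. We may thus identify $(\R^n)^k$ with $\R^{n,n(k-1)}$ in such a way that $x=\bar x$ and $\{y=0\}$ is the diagonal.

The multimarginal problem for $q$ is equivalent to the Wasserstein barycenter problem \cite{GS,AC}. The next proposition is a pointwise, weighted form of the lower volume bound in \cite{CLXX}, and it uses the same determinant estimate.

\begin{proposition}\label{plan}
Let $f_i\ge0$ and $0<\int(1+|x|^2)f_i\,dx<\infty$. Let $\pi$ maximize $\int q\,d\pi$ among the measures with marginals $f_i\,dx/\int f_i$, and put $\nu=\prod_i(\int f_i)^{\theta_i}\cdot\pi$. Then the support $S$ of $\nu$ is spacelike, and
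$$
\nu=p\cdot\vol_q\qquad\text{with}\qquad p(X)\le\prod_{i=1}^kf_i(x_i)^{\theta_i}.
$$
\end{proposition}

\begin{proof}
A maximizer exists by tightness, since the problem amounts to minimizing the integral of $\sum\lambda_i\lambda_j|x_i-x_j|^2$. Put $u=\sum\lambda_ix_i$. The plan $\pi$ is also an optimal coupling of $x_i$ with the joint law of the other variables. Hence the pairs $(\lambda_ix_i,u-\lambda_ix_i)$ coming from $S$ are cyclically monotone for the cost $-\langle\cdot,\cdot\rangle$. Summing the inequalities for cycles of length two over $i$, we obtain
$$
q(X-X')=|u-u'|^2-\sum_i\lambda_i^2|x_i-x_i'|^2\ge0\qquad(X,X'\in S).
$$
Thus $S$ is spacelike, and $u$ is a bi-Lipschitz coordinate on $S$ with closed range $\Omega$.

The pairs $(\lambda_ix_i,u)$ are cyclically monotone as well. By Lemma \ref{cyclic}, the matrices $M_i=\lambda_iDx_i$ are symmetric and nonnegative a.e.\ in $\Omega$. Their sum is $I$, so $g_X$ has the matrix $I-\sum M_i^2=\sum M_i(I-M_i)$, a sum of nonnegative matrices. Let $\delta_i=(\det Dx_i)^{1/n}$. Minkowski's determinant inequality, used twice, and the arithmetic-geometric mean inequality give
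\begin{equation}\label{minkowski}
J_X^{2/n}\ge\sum_i\lambda_i\delta_i\det\Bigl(\sum_{j\ne i}M_j\Bigr)^{1/n}\ge\sum_{i\ne j}\lambda_i\lambda_j\delta_i\delta_j\ge\prod_i\delta_i^{2\theta_i}.
\end{equation}
By (\ref{density}), applied to the maps $x_i$, the measure $\pi$ has a density $w$ in the coordinate $u$, and $w\int f_i\le f_i(x_i)\delta_i^n$. Therefore
\begin{equation}\label{pointwise}
w\prod_i\Bigl(\int f_i\Bigr)^{\theta_i}\le\prod_if_i(x_i)^{\theta_i}\prod_i\delta_i^{n\theta_i}\le J_X\prod_if_i(x_i)^{\theta_i}.
\end{equation}
The claim follows from (\ref{area}).
\end{proof}

\section{Symmetrization of spacelike sets}\label{sec:symm}

The goal of this section is the following bound. For a symmetric set $S$ and $H(x,s)=\one_{\{s\le R^2\}}$ it reduces to the volume estimate of \cite{CLXX}.

\begin{theorem}\label{volume}
Let $H$ be admissible, and let $\nu=p\cdot\vol_q$ be a finite measure on a spacelike set $S\subset\R^{n,m}$. Assume that $p(X)\le H(x,q(X))$, that $y$ is $\nu$-integrable, and that $\int y\,d\nu=0$. Then
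$$
\nu(S)\le\int_{\R^n}H(u,|u|^2)\,du .
$$
If equality holds, then $p(X)=H(x,q(X))$ for $\nu$-a.e.\ $X$.
\end{theorem}

Put $G=H^{-1/(n+1)}$ and define, $\nu$-almost everywhere,
$$
\Delta_\nu(X)=p(X)^{-\frac1{n+1}}-G(x,q(X)).
$$
The assumption on $p$ means that $\Delta_\nu\ge0$. The next proposition removes one negative direction.

\begin{proposition}\label{step}
Let $m\ge1$ and let $G$ be finite and convex. Let $S\subset\R^{n,m}$ be compact, uniformly spacelike and disjoint from $\{y^m=0\}$. Let $\nu=p\cdot\vol_q$ be a nonzero finite measure on $S$ with $\int y\,d\nu=0$ and $\Delta_\nu\ge0$. Then there is a finite measure $\nu^*=p^*\cdot\vol_q$ on a compact spacelike subset of $\R^{n,m-1}$ such that $\int y\,d\nu^*=0$, $\Delta_{\nu^*}\ge0$, and
$$
\int\chi(\Delta_{\nu^*})\,d\nu^*\ge\int\chi(\Delta_\nu)\,d\nu
$$
for every bounded, concave, non-decreasing function $\chi$ on $[0,\infty)$.
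\end{proposition}

We match the points above $\{y^m=0\}$ with the points below it, and we replace each matched pair by two points of this hyperplane. For $m=1$, one can view $(x,y)$ as the sphere with center $x$ and radius $|y|$. The new points are then the classical limiting points of the pencil spanned by two disjoint spheres.

\begin{proof}
\emph{Step 1: the matching.}
Let $S_\pm=S\cap\{\pm y^m>0\}$. These sets are compact, and the restrictions of $|y^m|\cdot\nu$ to them have equal masses. Let $\eta$ be a coupling of these restrictions that minimizes
$$
\int_{S_+\times S_-}\log q(X-X')\,d\eta(X,X').
$$
The cost is continuous because $S$ is uniformly spacelike. So $\eta$ exists, and its support $\Sigma$ is cyclically monotone. With $a=1/|y^m(X)|$ and $a'=1/|y^m(X')|$ we have
\begin{equation}\label{decomp}
\nu=X_\#(a\eta)+X'_\#(a'\eta).
\end{equation}

\emph{Step 2: the new points.}
We use the standard light cone model of conformal geometry. On $\R\times\R^{n,m}\times\R$ consider the bilinear form
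$$
[(\alpha,X,r),(\tilde\alpha,\tilde X,\tilde r)]=q(X,\tilde X)-\tfrac12(\alpha\tilde r+\tilde\alpha r)
$$
of signature $(n+1,m+1)$, and put $d(\cdot,\cdot)=-2[\cdot,\cdot]$. The vectors $\widehat X=(1,X,q(X))$ satisfy $d(\widehat X,\widehat Y)=q(X-Y)$. In particular they are null. Conversely, a null vector with first coordinate $b>0$ has the form $b\widehat Z$.

Let $e$ be the basis vector of the coordinate $y^m$. For $(X,X')\in\Sigma$ put
$$
U=a\widehat X,\qquad U'=a'\widehat{X'},\qquad c=d(U,U')>0 .
$$
Then $[e,e]=[U,e]=-1$ and $[U',e]=1$. Let $s\in(0,1)$ solve $(1-s)^2=sc$, and define
$$
W=\frac{U+sU'-(1-s)e}{1+s},\qquad W'=\frac{U'+sU+(1-s)e}{1+s}.
$$
Both vectors are orthogonal to $e$. Hence, for two pairs in $\Sigma$, marked by the indices $1$ and $2$,
\begin{align}
(1+s_1)(1+s_2)\,d(W_1,W_2)&=d(U_1+s_1U_1',\,U_2+s_2U_2')-2(1-s_1)(1-s_2),\label{same}\\
(1+s_1)(1+s_2)\,d(W_1,W_2')&=d(U_1+s_1U_1',\,U_2'+s_2U_2)+2(1-s_1)(1-s_2).\label{opposite}
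\end{align}
Here and below, each formula has a counterpart with primed and unprimed letters exchanged.

When the two pairs coincide, the right side of (\ref{same}) is $2sc-2(1-s)^2=0$. So $W$ and $W'$ are null, and
$$
W=b\widehat Z,\qquad W'=b'\widehat{Z'},\qquad b,b'>0,\quad Z,Z'\in\{y^m=0\}=\R^{n,m-1}.
$$
Put $t=s/(1+s)$. In every coordinate except $y^m$ we have
\begin{equation}\label{average}
b\widehat Z=(1-t)\,a\widehat X+t\,a'\widehat{X'},\qquad b'\widehat{Z'}=t\,a\widehat X+(1-t)\,a'\widehat{X'} .
\end{equation}
We define
$$
\nu^*=Z_\#(b\eta)+Z'_\#(b'\eta).
$$
By (\ref{decomp}) and (\ref{average}), $\nu^*$ has the same mass as $\nu$, and $\int y\,d\nu^*=0$.

\emph{Step 3: the new set is spacelike.}
Let $c_{ij}=d(U_i,U_j')$. The cost $\log d(U,U')$ differs from $\log q(X-X')$ by functions of one variable. So $\Sigma$ is cyclically monotone for it, and in particular $c_{12}c_{21}\ge c_{11}c_{22}$. We have
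$$
s_2c_{12}+s_1c_{21}\ge2\sqrt{s_1s_2c_{12}c_{21}},\qquad (1-s_1)(1-s_2)=\sqrt{s_1s_2c_{11}c_{22}} .
$$
Expanding (\ref{same}), we obtain the key estimate
\begin{equation}\label{key}
\begin{split}
(1+s_1)(1+s_2)\,b_1b_2\,q(Z_1-Z_2)\ \ge\ & a_1a_2\,q(X_1-X_2)+s_1s_2\,a_1'a_2'\,q(X_1'-X_2')\\
&+2\sqrt{s_1s_2}\,\bigl(\sqrt{c_{12}c_{21}}-\sqrt{c_{11}c_{22}}\bigr).
\end{split}
\end{equation}
All three terms on the right are nonnegative. The right side of (\ref{opposite}) is positive, because $S$ is spacelike. Hence $q(Z_1-Z_2')>0$. So $Z(\Sigma)$ and $Z'(\Sigma)$ are disjoint, and their union is spacelike.

All quantities in Step 2 are smooth functions of $(X,X')$ near the compact set $S_+\times S_-$. They are therefore Lipschitz on $\Sigma$, and $a,a',b,b',s$ are bounded away from zero. Since $S$ is uniformly spacelike, (\ref{key}) gives
$$
q(Z_1-Z_2)\ge\gamma\bigl(|X_1-X_2|^2+|X_1'-X_2'|^2\bigr)
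$$
for some $\gamma>0$, and the same holds for $Z'$. Thus $Z$ and $Z'$ are injective, and the $\R^n$-component $u$ of $Z$ is a bi-Lipschitz coordinate on $\Sigma$. From now on we regard all quantities as functions of $u$, defined on a compact set $\Omega\subset\R^n$.

\emph{Step 4: the Jacobians.}
Put
$$
\sigma=aJ_X^{1/n},\qquad \sigma'=a'J_{X'}^{1/n},\qquad \sigma_*=bJ_Z^{1/n}.
$$
We claim that at every regular point
\begin{equation}\label{jacobian}
\sigma_*\ge(1-t)\sigma+t\sigma'.
\end{equation}
For the cost $C=\log d(U,U')$ we compute
$$
-\partial_U\partial_{U'}C\,(DU\,v,DU'v')=\frac2c\,\beta(v,v'),\qquad
\beta(v,v')=[DU\,v,DU'v']-\frac{[DU\,v,U']\,[U,DU'v']}{[U,U']}.
$$
By Lemma \ref{cyclic}, $\beta$ is symmetric and nonnegative. For the pairs with coordinates $u$ and $u+\tau v+o(\tau)$, Taylor's formula gives
$$
\log\frac{c_{12}c_{21}}{c_{11}c_{22}}=\frac{2\tau^2}{c}\beta(v,v)+o(\tau^2),
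\qquad\text{so}\qquad
\sqrt{c_{12}c_{21}}-\sqrt{c_{11}c_{22}}=\tau^2\beta(v,v)+o(\tau^2).
$$
Dividing (\ref{key}) by $\tau^2$ and letting $\tau\to0$, we get an inequality between quadratic forms:
\begin{equation}\label{forms}
(1+s)^2b^2g_Z\ge a^2g_X+s^2a'^2g_{X'}+2s\beta .
\end{equation}

The vectors $U,U'$ span a plane of signature $(1,1)$. Its orthogonal complement has signature $(n,m)$; let $\Pi$ be the orthogonal projection onto this complement. Since $[U,U]\equiv0$, we have $[DU\,v,U]=0$, and therefore
$$
\Pi\,DU\,v=DU\,v-\frac{[DU\,v,U']}{[U,U']}\,U .
$$
Also $[DU\,v,DU\,v]=a^2g_X(v)$, because $[U_1-U_2,U_1-U_2]=a_1a_2\,q(X_1-X_2)$. It follows that $A=\Pi\,DU$ and $B=\Pi\,DU'$ satisfy
$$
A^*A=a^2g_X,\qquad B^*B=a'^2g_{X'},\qquad A^*B=\beta .
$$
Lemma \ref{reverse} gives $(\det\beta)^{1/n}\ge\sigma\sigma'$. By (\ref{forms}) and Minkowski's determinant inequality,
$$
(1+s)^2\sigma_*^2\ge\sigma^2+s^2\sigma'^2+2s\sigma\sigma',
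$$
which is (\ref{jacobian}).

\emph{Step 5: the densities.}
By (\ref{decomp}) and (\ref{density}), $\eta=w\,du$ with $aw\le p(X)J_X$ and $a'w\le p(X')J_{X'}$. So $\sigma,\sigma'>0$ holds $\eta$-a.e., and by (\ref{jacobian}) and its counterpart so does $J_Z,J_{Z'}>0$. The maps $Z,Z'$ are injective with disjoint images. Hence $\nu^*=p^*\cdot\vol_q$, where $p^*(Z)=bw/J_Z$ and $p^*(Z')=b'w/J_{Z'}$. Thus, $\eta$-a.e.,
$$
a\,p(X)^{-\frac1{n+1}}\le\Bigl(\frac{\sigma^n}{w}\Bigr)^{\frac1{n+1}},\qquad
a'p(X')^{-\frac1{n+1}}\le\Bigl(\frac{\sigma'^n}{w}\Bigr)^{\frac1{n+1}},\qquad
b\,p^*(Z)^{-\frac1{n+1}}=\Bigl(\frac{\sigma_*^n}{w}\Bigr)^{\frac1{n+1}}.
$$
By (\ref{jacobian}) and the concavity of $\sigma\mapsto\sigma^{n/(n+1)}$,
$$
b\,p^*(Z)^{-\frac1{n+1}}\ge(1-t)\,a\,p(X)^{-\frac1{n+1}}+t\,a'p(X')^{-\frac1{n+1}}.
$$
By (\ref{average}), the numbers $(1-t)a/b$ and $ta'/b$ add up to one. Moreover, the value of $(x,q)$ at $Z$ is the average of its values at $X$ and $X'$ with these weights. Since $G$ is convex,
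$$
\Delta_{\nu^*}(Z)\ge\frac{(1-t)a}{b}\,\Delta_\nu(X)+\frac{ta'}{b}\,\Delta_\nu(X')\ge0 .
$$
Consequently
$$
b\,\chi(\Delta_{\nu^*}(Z))\ge(1-t)\,a\,\chi(\Delta_\nu(X))+t\,a'\chi(\Delta_\nu(X')).
$$
It remains to add the corresponding inequality for $Z'$ and to integrate with respect to $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
We may assume $\nu\ne0$. Fix $\eps\ge0$ and put
$$
\mathcal I(\nu)=\int\bigl(1+\eps\min(\Delta_\nu,1)\bigr)\,d\nu,\qquad
\Lambda(g)=\frac{1+\eps\min(\eps g,1)}{g^{n+1}},\quad\Lambda(\infty)=0 .
$$
We will show that
\begin{equation}\label{refined}
\mathcal I(\nu)\le\int_{\R^n}\Lambda\bigl(G(u,|u|^2)\bigr)\,du .
\end{equation}
For $\eps=0$ this is the desired inequality. If that inequality is an equality, then (\ref{refined}) with $\eps>0$ gives
$$
\int\min(\Delta_\nu,1)\,d\nu\le\int H(u,|u|^2)\min\bigl(\eps G(u,|u|^2),1\bigr)\,du .
$$
The right side tends to zero with $\eps$ by dominated convergence, so $\Delta_\nu=0$ $\nu$-a.e.

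\emph{Reductions.}
Multiplying $\nu$ by a function $\zeta_j$ from Lemma \ref{truncate} does not decrease $\Delta_\nu$. We may therefore assume that $S$ is compact. Let $K\subset\R^{n+1}$ be a closed ball containing all points $(x,q(X))$ with $X\in S$, and put
$$
G_j(\xi)=\min_{\xi'\in K}\bigl(G(\xi')+j|\xi-\xi'|\bigr)\ \ge\ \min_KG+\operatorname{dist}(\xi,K).
$$
These functions are convex and Lipschitz. They increase to $G$ on $K$ and to $\infty$ outside $K$. Replacing $G$ by $G_j$ does not decrease $\Delta_\nu$, and $\Lambda(G_1(u,|u|^2))$ is integrable. By dominated convergence it suffices to prove (\ref{refined}) for each $G_j$. So we assume that $G$ is Lipschitz and $\inf G>0$, and we use induction on $m$.

\emph{The case $m=0$.}
Here $\vol_q$ is Lebesgue measure, and $p=(G+\Delta_\nu)^{-n-1}$ where $p>0$. It is enough to note that
$$
\frac{1+\eps\min(\Delta,1)}{(g+\Delta)^{n+1}}\le\Lambda(g)\qquad(g>0,\ \Delta\ge0).
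$$
This is clear if $\eps g\ge1$. Otherwise it follows from $1+\eps\Delta\le1+\Delta/g$.

\emph{The induction step.}
We approximate $\nu$ by measures to which Proposition \ref{step} applies. Let $T$ be an affine map that preserves $x$ and satisfies
$$
q(TX-TY)\ge(1-\delta)\,q(X-Y),\qquad |q(TX)-q(X)|\le\delta'\qquad(X,Y\in S).
$$
The density of $T_\#\nu$ at $TX$ is at most $(1-\delta)^{-n/2}p(X)$. Define $\kappa\le1$ by
$$
\bigl(\kappa(1-\delta)^{-n/2}\bigr)^{-\frac1{n+1}}=1+\frac{\delta'\operatorname{Lip}(G)}{\inf G},
$$
and let $\nu'=\kappa\,T_\#\nu$. Since $p^{-1/(n+1)}\ge\inf G$, we have $\Delta_{\nu'}(TX)\ge\Delta_\nu(X)$. Hence $\mathcal I(\nu')\ge\kappa\,\mathcal I(\nu)$, and $\kappa\to1$ as $\delta,\delta'\to0$. We use this observation twice.

First, let $x_0$ be the $\nu$-mean of $x^1$, let $0<\alpha<\delta/2$, and put
$$
T(x,y)=\bigl(x,\ (1-\delta)y+\alpha(x^1-x_0)e_m\bigr).
$$
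This map keeps the mean of $y$ equal to zero, and $\delta'=O(\delta)$. By the convexity of the square,
$$
q(TX-T\tilde X)\ge(1-\delta)\,q(X-\tilde X)+\tfrac34\delta\,|x-\tilde x|^2,
$$
so $T(S)$ is uniformly spacelike. For different $\alpha$, the hyperplanes $T^{-1}\{y^m=0\}$ meet only within the $\nu$-null set $\{x^1=x_0\}$. So we can choose $\alpha$ for which this hyperplane is $\nu$-null. With an arbitrarily small loss in $\mathcal I$, we may thus assume that $S$ is uniformly spacelike and $\nu\{y^m=0\}=0$.

Second, restrict $\nu$ to $\{|y^m|\ge r\}$, and let $y_r$ be the mean of $y$ for the restriction. As $r\to0$ we have $y_r\to0$. We also have $y_r^m=o(r)$, because
$$
\Bigl|\int_{|y^m|\ge r}y^m\,d\nu\Bigr|\le r\,\nu\{|y^m|<r\}.
$$
Apply the observation to the translation by $(0,-y_r)$. For small $r$, the resulting measure satisfies all assumptions of Proposition \ref{step}, again with an arbitrarily small loss in $\mathcal I$. That proposition, with $\chi(\Delta)=1+\eps\min(\Delta,1)$, and the induction hypothesis give (\ref{refined}).
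\end{proof}

\section{The inequality for many functions}\label{sec:functions}

We return to the notation (\ref{weights}).

\begin{theorem}\label{main}
Let $H$ be admissible, and let $f_i\colon\R^n\to[0,\infty)$ have barycenters $c_i$ and satisfy
\begin{equation}\label{hyp}
\prod_{i=1}^kf_i(x_i)^{\theta_i}\le H(\bar x,q(X))\qquad\text{for all }X\in(\R^n)^k .
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(i)] $c_1=\dots=c_k$;
\item[(ii)] $H$ does not depend on its first variable, and $q(c_1,\dots,c_k)\ge0$.
\end{enumerate}
Then
\begin{equation}\label{con}
\prod_{i=1}^k\Bigl(\int f_i\,dx\Bigr)^{\theta_i}\le\int_{\R^n}H(u,|u|^2)\,du .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{truncate}, applied to $f_i\,dx$ and $x-c_i$, we may assume that the $f_i$ have compact support. Let $\nu$ be the measure from Proposition \ref{plan}. Its mass is the left side of (\ref{con}), its barycenter is $c=(c_1,\dots,c_k)$, and its density is at most $H(\bar x,q)$.

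In case (i), $c$ lies on the diagonal. So $\int y\,d\nu=0$ and Theorem \ref{volume} applies.

In case (ii) we are free to use any $q$-orthonormal coordinates. If $q(c)>0$ or $c=0$, we choose them so that $c\in\R^n\times\{0\}$, and Theorem \ref{volume} applies again. Suppose that $q(c)=0$ and $c\ne0$. Since $q$ is non-degenerate, $v=\sum_{j\ne i}\lambda_jc_j\ne0$ for some $i$. Multiply $f_i$ by $1-\eps$ on the half-space $\{\langle x-c_i,v\rangle<0\}$. This preserves (\ref{hyp}) and strictly increases $\langle c_i,v\rangle$, so it makes $q(c)$ positive. Now let $\eps\to0$.
\end{proof}

\begin{remark}\rm
The bound is attained whenever $H$ is log-concave and non-increasing in its last variable, and the right side of (\ref{con}) is positive and finite. Indeed, $q(X)\le\sum\theta_i|x_i|^2$, so the log-concave functions $f_i(u)=H(u,|u|^2)$ satisfy (\ref{hyp}).
\end{remark}

\section{The equality cases}\label{sec:equality}

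\begin{theorem}\label{equality}
Let $k>2$, and let the assumptions of Theorem \ref{main} hold with (i). Then (\ref{con}) is an equality if and only if $f_i(u)=\alpha_iH(u,|u|^2)$ a.e., with constants $\alpha_i>0$ such that $\prod\alpha_i^{\theta_i}=1$.
\end{theorem}

\begin{proof}
The condition is clearly sufficient. Assume that equality holds, and let $c$ be the common barycenter.

We first show that each set $\{f_i>0\}$ agrees with an open convex set $O_i$ up to a null set. Take $i=1$, and let $g\ge f_1$ be the largest function such that $g,f_2,\dots,f_k$ satisfy (\ref{hyp}). The pair $(\bar x,q)$ is affine in $x_1$. Hence $g^{-\theta_1/(n+1)}$ is a supremum of lower semicontinuous convex functions, and $\{g>0\}$ is convex.

Consider the bounded, compactly supported functions $\phi$ with $0\le f_1+\phi\le g$. The vectors $(\int\phi,\int(x-c)\phi)$ form a convex set that contains the origin. By Theorem \ref{main}, this set does not meet the ray $\{(t,0):t>0\}$. Separating the two sets, we find an affine function $\ell\not\equiv0$ with $\int\ell\phi\le0$ for all such $\phi$. Therefore $f_1=g$ a.e.\ on $\{\ell>0\}$ and $f_1=0$ a.e.\ on $\{\ell<0\}$. This proves the claim about $O_1$.

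It also shows that $f_1$ is a.e.\ equal to a $(-\theta_1/(n+1))$-concave function. An integrable function of this kind with positive integral is $O(|x|^{-(n+1)/\theta_1})$ at infinity, since a convex function with a bounded sublevel set of nonempty interior grows at least linearly. As $\theta_1\le\frac12$, the second moment of $f_1$ is finite. The same holds for all $f_i$.

We can now apply Proposition \ref{plan} to the $f_i$ without truncation, and we use the notation of its proof. The rest of the argument follows the pattern of \cite{CLXX}. By the last assertion of Theorem \ref{volume}, equality holds $\pi$-a.e.\ in (\ref{pointwise}), and hence in (\ref{minkowski}), with all $\delta_i>0$. Since $k>2$, equality in the second step of (\ref{minkowski}) forces all $M_i$ to be proportional. Equality in the third step forces all $\delta_i$ to be equal. With $\lambda=\sum\lambda_i$ we conclude that
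$$
Dx_i=\lambda^{-1}I\qquad\pi\text{-a.e.},\quad 1\le i\le k .
$$

By Rockafellar's theorem there is a convex function $\varphi_i$ with $u\in\partial\varphi_i(x_i)$ on $S$. It is finite on $O_i$. Almost every point of $O_i$ equals $x_i(u)$ for a regular point $u$ with $Dx_i(u)=\lambda^{-1}I$. By Alexandrov's theorem \cite[Theorem 14.25]{Villani}, $\partial\varphi_i$ is differentiable a.e., and its derivative is the absolutely continuous part $D_a^2\varphi_i$ of the Hessian. Differentiating $u\in\partial\varphi_i(x_i(u))$ gives $D_a^2\varphi_i=\lambda I$ a.e.\ in $O_i$. The singular part of the Hessian is nonnegative, so $\varphi_i-\lambda|x|^2/2$ is convex on $O_i$. Thus
$$
\langle u-u',x_i-x_i'\rangle\ge\lambda|x_i-x_i'|^2\qquad\text{for }X,X'\in S\cap(O_1\times\dots\times O_k).
$$
Multiplying by $\lambda_i$ and summing, we obtain
$$
\Bigl|\sum_i\lambda_i(x_i-x_i')\Bigr|^2\ge\lambda\sum_i\lambda_i|x_i-x_i'|^2 .
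$$
By strict convexity of the square, $x_i-x_i'$ does not depend on $i$. So $x_i-x_j$ is $\pi$-a.e.\ constant, and the constant is zero because the barycenters agree. The $f_i$ are therefore proportional a.e. Finally, (\ref{hyp}) on the diagonal gives $\prod f_i(u)^{\theta_i}\le H(u,|u|^2)$, and the two sides have the same integral. This proves the theorem.
\end{proof}

\section{Many sets and arbitrary profiles}\label{sec:sets}

In this section $\varphi$ is the upper semicontinuous version of the density of a log-concave measure $\mu$. The $\lambda_i$ are equal unless stated otherwise.

\begin{theorem}\label{sets}
Let $K_1,\dots,K_k$ have the same $\mu$-barycenter, let $R\ge0$, and assume that $\sum_{i<j}\langle x_i,x_j\rangle\le\binom k2R^2$ for all $x_i\in K_i$. Then
$$
\prod_{i=1}^k\mu(K_i)\le\mu(RB_2^n)^k .
$$
For $k>2$, the two sides are equal exactly when every $K_i$ agrees with $RB_2^n$ up to a $\mu$-null set.
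\end{theorem}

\begin{proof}
Take $f_i=\varphi\one_{K_i}$ and $H(x,s)=\varphi(x)\one_{\{s\le R^2\}}$. Condition (\ref{hyp}) holds because $\prod\varphi(x_i)^{1/k}\le\varphi(\bar x)$. Apply Theorems \ref{main} and \ref{equality}.
\end{proof}

For Lebesgue measure, unequal weights give more.

\begin{theorem}\label{radii}
Let $\vol_n(K_i)=\vol_n(r_iB_2^n)$, and assume that the barycenters $c_i$ of the sets $K_i$ satisfy $\sum_{i<j}\langle c_i,c_j\rangle\ge0$. Then
$$
\sup_{x_i\in K_i}\ \sum_{i<j}\langle x_i,x_j\rangle\ \ge\ \sum_{i<j}r_ir_j\ \ge\ \binom k2\Bigl(\prod_{i=1}^kr_i\Bigr)^{2/k}.
$$
The first inequality is an equality for $K_i=r_iB_2^n$.
\end{theorem}

\begin{proof}
Suppose that the supremum is finite, and write it as $M\sum_{i<j}r_ir_j$. Choose $\lambda_i$ proportional to $r_i$, and let $f_i$ be the indicator of $r_i^{-1}K_i$. Then (\ref{hyp}) holds with $H(x,s)=\one_{\{s\le M\}}$, and so does condition (ii) of Theorem \ref{main}. Hence $\vol_n(B_2^n)\le\vol_n\{|u|^2\le M\}$, that is, $M\ge1$. The second inequality is the arithmetic-geometric mean inequality.
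\end{proof}

\begin{theorem}\label{profiles}
Let $\rho\colon\R\to[0,\infty)$ be non-increasing, and let the $f_i\ge0$ be $\mu$-integrable and satisfy (\ref{hypKW}). Then (\ref{conKW}) holds in each of the cases (a)--(e) listed in the Introduction.
\end{theorem}

\begin{proof}
We may replace $\rho$ by its left-continuous version, which is larger and does not change the integral. Put $h(s)=\rho^{1/k}(\binom k2s)$. Case (c) is Theorem \ref{main} (i) for the functions $f_i\varphi$ and $H(x,s)=\varphi(x)h(s)$. Case (e) is Theorem \ref{main} (ii) for $H(x,s)=h(s)$.

For the other cases we pass from sets to functions as in \cite{KS}. In cases (a) and (d) we restrict the $f_i$ to large centered balls and use monotone convergence. So we may assume that all level sets of positive measure have barycenters. Then (a) is a special case of (b). For $t>0$ put
$$
R(t)=\sup\{r>0:h(r^2)>t\},\qquad \psi(t)=\mu(R(t)B_2^n),\qquad \psi_i(t)=\mu\{f_i>t\},
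$$
with $\sup\emptyset=0$ and $\infty\cdot B_2^n=\R^n$. Let $t=(t_1\cdots t_k)^{1/k}$. If $f_i(x_i)>t_i$ for all $i$, then $h(q(X))>t$, and so $q(X)\le R(t)^2$. Theorem \ref{sets} in case (b), and Theorem \ref{radii} in case (d), now give
$$
\prod_{i=1}^k\psi_i(t_i)^{1/k}\le\psi\bigl((t_1\cdots t_k)^{1/k}\bigr).
$$
This is trivial if $R(t)=\infty$ or if some $\psi_i(t_i)$ vanishes. The Pr\'ekopa--Leindler inequality \cite{Gardner}, applied to $e^\tau\psi_i(e^\tau)$ and $e^\tau\psi(e^\tau)$, yields
$$
\prod_{i=1}^k\Bigl(\int f_i\,d\mu\Bigr)^{1/k}=\prod_{i=1}^k\Bigl(\int_0^\infty\psi_i\,dt\Bigr)^{1/k}\le\int_0^\infty\psi\,dt=\int h(|u|^2)\,d\mu(u).\qedhere
$$
\end{proof}

\section{Barycenters do not suffice for arbitrary profiles}\label{sec:example}

The concavity assumptions in cases (c) and (e) cannot simply be dropped.

\begin{proposition}
Let $n=1$, let $k\ge2$, and let $\mu$ be Lebesgue measure. There are a non-increasing function $\rho$ and functions $f_1,\dots,f_k$ with barycenter $0$ that satisfy (\ref{hypKW}) but not (\ref{conKW}).
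\end{proposition}

\begin{proof}
Take equal $\lambda_i$, let $\alpha=1-\frac1{2k}$, and put
$$
E(X)=\frac1k\sum_{i=1}^k|x_i|^\alpha-q(X)_+^{\alpha/2}.
$$
We claim that $E\ge0$, with equality only on the diagonal. First let $x_i\ge0$ and $\frac1k\sum x_i=1$, and put $v=\frac1k\sum(x_i-1)^2$. Then $q=1-\frac v{k-1}$. The convexity of $x^{\alpha-1}$ gives $x^\alpha\ge x-(1-\alpha)x(x-1)$. Hence
$$
E\ge1-(1-\alpha)v-\Bigl(1-\frac{\alpha v}{2(k-1)}\Bigr)=\frac v{4k(k-1)}.
$$
The claim follows by homogeneity, because $q(X)\le q(|x_1|,\dots,|x_k|)$, strictly if two coordinates have opposite signs. By compactness there is $\gamma>0$ such that $E\ge\gamma q_+^{\alpha/2}$ on the closed cone $\{\min x_i\le0\le\max x_i\}$.

For small $\kappa,\delta>0$ put
$$
A(r)=\int_0^re^{-\kappa x^\alpha}dx,\qquad B(r)=\int_0^rxe^{-\kappa x^\alpha}dx,\qquad
\phi=\frac12\log\frac{B(1-\delta)}{B(1+\delta)}=O(\delta).
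$$
Define
$$
f_1(x)=e^{-\kappa|x|^\alpha+\phi\operatorname{sgn}x}\,\one_{[-1+\delta,\,1+\delta]}(x),\qquad f_2(x)=f_1(-x),
$$
and $f_i(x)=e^{-\kappa|x|^\alpha}\one_{[-1,1]}(x)$ for $i>2$. All barycenters vanish, by the choice of $\phi$. The quotient
$$
\frac{\int f_1}{2A(1)}=\frac{e^\phi A(1+\delta)+e^{-\phi}A(1-\delta)}{2A(1)}
$$
is smooth in $(\kappa,\delta)$ near $(0,0)$ and even in $\delta$. It equals $1$ when $\delta=0$. It also equals $1$ when $\kappa=0$, since then $e^\phi=\frac{1-\delta}{1+\delta}$. Therefore
\begin{equation}\label{left}
\prod_{i=1}^k\Bigl(\int f_i\Bigr)^{1/k}=2A(1)+O(\kappa\delta^2),
\end{equation}
with a constant independent of small $\kappa$ and $\delta$.

The maximum of $q$ on the product of the supports is attained at a vertex. For small $\delta$ this vertex is close to $\pm(1,\dots,1)$, and the maximum is $R^2=1-\delta^2/\binom k2$. On the product of the supports,
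$$
\prod_{i=1}^kf_i(x_i)^{1/k}=e^{-\kappa q_+^{\alpha/2}}\exp\Bigl(-\kappa E+\frac\phi k(\operatorname{sgn}x_1-\operatorname{sgn}x_2)\Bigr).
$$
The last factor is at most $1$ if the two signs agree, and at most $\exp(|\phi|-\kappa\gamma q_+^{\alpha/2})$ otherwise. Let $r=(|\phi|/(\kappa\gamma))^{1/\alpha}$. Then (\ref{hypKW}) holds with $\rho^{1/k}(\binom k2s)=h(s)$, where
$$
h(s)=\exp\bigl(-\kappa s_+^{\alpha/2}+|\phi|\one_{\{s\le r^2\}}\bigr)\,\one_{\{s\le R^2\}}
$$
is non-increasing. Since $\alpha<1$, we have $r|\phi|=o(\delta^2)$ for fixed $\kappa$. Thus
\begin{equation}\label{right}
\int_\R h(u^2)\,du\le2A(R)+2r(e^{|\phi|}-1)=2A(1)-\binom k2^{-1}e^{-\kappa}\delta^2+o(\delta^2).
\end{equation}
If first $\kappa$ and then $\delta$ is chosen small enough, (\ref{left}) exceeds (\ref{right}).
\end{proof}

\begin{remark}\rm
The example is one-dimensional. When $n\ge2$ and $k\ge3$, we do not know whether vanishing barycenters imply (\ref{conKW}) for Lebesgue measure and every non-increasing $\rho$. We have also not determined the equality cases of Theorem \ref{main} for $k=2$.
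\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} M.~Agueh, G.~Carlier, Barycenters in the Wasserstein space, SIAM J. Math. Anal. 43 (2011), 904--924.

\bibitem{AKM} S.~Artstein-Avidan, B.~Klartag, V.~Milman, The Santal\'o point of a function, and a functional form of the Santal\'o inequality, Mathematika 51 (2004), 33--48.

\bibitem{Ball} K.~Ball, Isometric problems in $\ell_p$ and sections of convex sets, PhD thesis, Cambridge, 1986.

\bibitem{CLXX} S.~Chen, Y.~Li, D.~Xi, Z.-F.~Xu, The many-body Blaschke--Santal\'o type inequality via optimal transport, arXiv:2606.30579 (2026).

\bibitem{CE} D.~Cordero-Erausquin, Santal\'o's inequality on $\mathbb C^n$ by complex interpolation, C. R. Math. Acad. Sci. Paris 334 (2002), 767--772.

\bibitem{CW} T.~A.~Courtade, E.~Wang, Generalized Blaschke--Santal\'o-type inequalities, without symmetry restrictions, arXiv:2509.08998 (2025).

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.

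\bibitem{FM} M.~Fradelizi, M.~Meyer, Some functional forms of Blaschke--Santal\'o inequality, Math. Z. 256 (2007), 379--395.

\bibitem{GS} W.~Gangbo, A.~\'Swi\c{e}ch, Optimal maps for the multidimensional Monge--Kantorovich problem, Comm. Pure Appl. Math. 51 (1998), 23--45.

\bibitem{Gardner} R.~J.~Gardner, The Brunn--Minkowski inequality, Bull. Amer. Math. Soc. 39 (2002), 355--405.

\bibitem{KS} P.~Kalantzopoulos, C.~Saroglou, On a $j$-Santal\'o conjecture, Geom. Dedicata 217 (2023); arXiv:2203.14815.

\bibitem{KMW} Y.-H.~Kim, R.~J.~McCann, M.~Warren, Pseudo-Riemannian geometry calibrates optimal transportation, Math. Res. Lett. 17 (2010), 1183--1197.

\bibitem{Klartag} B.~Klartag, Marginals of geometric inequalities, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1910, Springer, 2007, 133--166.

\bibitem{KW} A.~V.~Kolesnikov, E.~M.~Werner, Blaschke--Santal\'o inequality for many functions and geodesic barycenters of measures, Adv. Math. 396 (2022), 108110.

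\bibitem{Lehec} J.~Lehec, Partitions and functional Santal\'o inequalities, Arch. Math. 92 (2009), 89--94.

\bibitem{NT} S.~Nakamura, H.~Tsuji, A generalized Legendre duality relation and Gaussian saturation, Invent. Math. (2025), doi:10.1007/s00222-025-01382-5.

\bibitem{Rotem} L.~Rotem, The weighted Santal\'o inequality via hyperbolic contractions, arXiv:2612.13038 (2026).

\bibitem{Villani} C.~Villani, Optimal Transport: Old and New, Springer, 2009.

\end{thebibliography}

\end{document}
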